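\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}

\title{Poset dimension, maximum degree, and lines in a finite plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2026, Groenland, Montgomery, Nenadov, and Sauermann proved that a finite poset has dimension at most $50d\log d$ if its comparability graph has maximum degree at most $d$, where $d\ge5$. Their argument combines a reduction to height two, a random family of linear orders, and the Lov\'asz Local Lemma. We give a short proof of the same bound that uses none of these. One counting induction places the elements of the poset in a finite plane, and the lines in $O(\log d)$ fixed directions then supply the linear extensions.
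\end{abstract}

\section{Introduction}

A family of linear extensions \emph{realises} a finite poset $P$ if, whenever $u\not\preceq y$ in $P$, some member of the family puts $y$ before $u$. The \emph{dimension} $\dim(P)$ is the least size of such a family.

How large can $\dim(P)$ be if each element is comparable with at most $d$ others? R\"odl and Trotter gave the upper bound $2d^2+2$ (see~\cite{FK}). This was lowered to $O(d\log^2 d)$ by F\"uredi and Kahn~\cite{FK}, and to $d\log^{1+o(1)}d$ by Scott and Wood~\cite{SW}. In the other direction, Erd\H{o}s, Kierstead, and Trotter~\cite{EKT} found posets of dimension $\Omega(d\log d)$. Groenland, Montgomery, Nenadov, and Sauermann~\cite{GMNS} recently closed the gap with the following theorem, of which we give a simpler proof.

\begin{theorem}\label{thm:main}
If $d\ge5$ is an integer and each element of a finite poset $P$ is comparable with at most $d$ other elements, then $\dim(P)\le 50d\log d$.
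\end{theorem}

The proof in~\cite{GMNS} first passes to a poset of height two, using a lemma of Kimble. It then has two probabilistic stages. The first finds linear orders on a palette of colours that handle almost all small sets of colours. The second uses the Lov\'asz Local Lemma to colour the poset so that the exceptional sets are avoided. Majumder and Mathew~\cite{MM} use the same two stages in their refinement for the boxicity of degenerate graphs.

We keep from~\cite{GMNS} the plan of colouring the elements so as to avoid rare bad sets of colours, but take the colours to be the points of a finite plane. The bad sets are then explicit, so the first stage disappears. They are also easy to count, so a short induction does the job of the Local Lemma. Finally, we work in $P$ itself and do not need Kimble's lemma. The only outside fact we use is that there is a field of order $q$ for every prime power $q$.

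Section~\ref{sec:prelim} shows how to turn subsets of $P$ into linear extensions, deduces Theorem~\ref{thm:main} from a version with free parameters (Theorem~\ref{thm:plane}), and explains the idea behind that version. Its proof is in Section~\ref{sec:proof}.

\section{Preliminaries and proof overview}\label{sec:prelim}

Throughout, $P$ is a finite poset with ground set $X$ and order $\preceq$, and logarithms are natural. For $y\in X$, the \emph{down-set of $y$} is $D(y)=\{v\in X: v\preceq y\}$. Under the hypothesis of Theorem~\ref{thm:main}, the following holds with $\Delta=d+1$:
\begin{equation}\label{eq:degree}
\text{each $D(y)$ has size at most $\Delta$, and each $v\in X$ lies in $D(y)$ for at most $\Delta$ elements $y$.}
\end{equation}

Our first lemma is a variant of the reformulation of dimension due to F\"uredi and Kahn~\cite{FK}. As in~\cite{GMNS}, it uses an order and its reverse to separate two elements of one class.

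\begin{lemma}\label{lem:sets}
Let $A_1,\dots,A_t\subseteq X$. Suppose that for all $u,y\in X$ there is an $i$ with $u\in A_i$ and $|A_i\cap D(y)|\le1$. Then $\dim(P)\le2t$.
\end{lemma}

\begin{proof}
Identify $X$ with $\{1,\dots,n\}$ so that the usual order $<$ is a linear extension of $P$. Put
\[
f_i(y)=\max\bigl(A_i\cap D(y)\bigr)\qquad\text{and}\qquad g_i(y)=\min\bigl(A_i\cap D(y)\bigr),
\]
where $\max\emptyset=0$ and $\min\emptyset=n+1$. If $y\preceq z$, then $D(y)\subseteq D(z)$, so $f_i(y)\le f_i(z)$ and $g_i(y)\ge g_i(z)$. Hence sorting $X$ by increasing $f_i$, or by decreasing $g_i$, with ties broken by $<$, gives a linear extension of $P$.

These $2t$ extensions realise $P$. Indeed, let $u\not\preceq y$ and take $i$ as in the hypothesis. The set $A_i\cap D(y)$ has at most one element and does not contain $u$, so $f_i(y)<u$ or $g_i(y)>u$. Also $u\in A_i\cap D(u)$, so $g_i(u)\le u\le f_i(u)$. Thus $f_i(y)<f_i(u)$ or $g_i(y)>g_i(u)$, and one of the two extensions with index $i$ puts $y$ before $u$.
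\end{proof}

We will apply Lemma~\ref{lem:sets} to sets indexed by $kq$ lines of the plane $\F_q^2$, with the following result.

\begin{theorem}\label{thm:plane}
Suppose that $P$ satisfies~\eqref{eq:degree} for a positive integer $\Delta$. Let $q$ be a prime power and $k$ an integer such that $1\le k\le q$ and
\begin{equation}\label{eq:condition}
\left(\frac{q}{2\Delta}\right)^k\ge 2kq^2.
\end{equation}
Then $\dim(P)\le2kq$.
\end{theorem}

For $4\Delta\le q<8\Delta$, condition~\eqref{eq:condition} holds with $k=O(\log\Delta)$, so the bound $O(d\log d)$ is immediate. The calculation below is needed only to obtain the constant $50$.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:plane}]
Let $\Delta=d+1$. For $d\le100$, a quadratic bound like that of R\"odl and Trotter suffices. Each element shares a down-set with fewer than $\Delta^2$ others, so we can greedily colour $X$ with $\Delta^2$ colours so that no $D(y)$ repeats a colour. Applied to the colour classes, Lemma~\ref{lem:sets} gives $\dim(P)\le2\Delta^2\le2d(d+3)$. Moreover, $d+3\le25\log d$ holds at $d=5$ and $d=100$, and hence in between by concavity.

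Now let $d>100$, so that $\log d\le d/20$. Let $q$ be the power of $2$ with $4\Delta\le q<8\Delta$, and let $k=\lfloor25d\log d/q\rfloor$. Then $1\le k\le q$ and $2kq\le50d\log d$, so it remains to check~\eqref{eq:condition}. The ratio $r=q/(2\Delta)$ lies in $[2,4]$, where $\log r\ge r/3$, again by concavity. Therefore
\[
(k+1)\log r\ge\frac{25d\log d}{q}\cdot\frac{q}{6\Delta}\ge4\log d,
\]
and so $r^k\ge d^4/4\ge20d^2\Delta\ge(50d\log d)\cdot8\Delta\ge2kq^2$.
\end{proof}

Here is the idea behind Theorem~\ref{thm:plane}. We fix $k$ directions in $\F_q^2$ and map $X$ into this plane, injectively on each $D(y)$. For the pair $u,y$ in Lemma~\ref{lem:sets}, we may use any of the $k$ lines through the image of $u$ in these directions. All of them fail only if each contains a further point of the image of $D(y)$. These lines meet only once, so this takes $k$ different elements of $D(y)$, which for a random map has probability at most $(\Delta/q)^k$. With $k=O(\log\Delta)$, this is small enough to sum over all $q^2$ possible images of $u$, however large $X$ is. To handle all $y$ at once, we use the counting method of Rosenfeld~\cite{Ros}, as developed by Wanless and Wood~\cite{WW}.

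This system of lines is the degree-one case of a construction of Kautz and Singleton~\cite{KS}. Inan, Kairouz, Wootters, and \"Ozg\"ur~\cite{IKWO} showed that, with parameters like ours, that construction performs well against a random set in group testing. Polynomial constructions of the same kind were applied to the dimension of divisibility posets by Souza and Versteegen~\cite{SV}.

\section{Proof of Theorem~\ref{thm:plane}}\label{sec:proof}

Let $P,\Delta,q,k$ be as in Theorem~\ref{thm:plane}, and note that~\eqref{eq:condition} forces $q>2\Delta$. Fix distinct slopes $s_1,\dots,s_k\in\F_q$. For a point $p\in\F_q^2$, let $\ell_i(p)$ be the line through $p$ with slope $s_i$. There are $kq$ such lines in total, each with $q$ points, and the $k$ sets $\ell_i(p)\setminus\{p\}$ are pairwise disjoint. We say that a set $Y\subseteq\F_q^2$ \emph{surrounds} $p$ if it meets all $k$ of these sets.

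For $S\subseteq X$, call a map $\phi:S\to\F_q^2$ \emph{good} if, for every $y\in X$,
\begin{itemize}
\item[(i)] $\phi$ is injective on $D(y)\cap S$, and
\item[(ii)] $\phi(D(y)\cap S)$ surrounds no point.
\end{itemize}
Restrictions of good maps are good. Let $N(S)$ be the number of good maps on $S$, so $N(\emptyset)=1$.

\begin{lemma}\label{lem:count}
For all $S\subseteq X$ and $v\in S$, we have $N(S)\ge\frac{q^2}{2}\,N(S\setminus\{v\})$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. Let $M=N(S\setminus\{v\})$. Exactly $q^2M$ maps $\phi:S\to\F_q^2$ are good on $S\setminus\{v\}$. It suffices to show that each of (i) and (ii) fails for at most $q^2M/4$ of them.

If (i) fails, then $\phi(v)=\phi(w)$ for some $w\in S\setminus\{v\}$ that shares a down-set with $v$. By~\eqref{eq:degree}, there are at most $\Delta^2$ choices for $w$. As $\phi$ is determined by $w$ and its restriction to $S\setminus\{v\}$, there are at most $\Delta^2M\le q^2M/4$ such maps.

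If (ii) fails, then there are $y\in X$, a point $p$, and elements $v_1,\dots,v_k\in D(y)\cap S$ with $\phi(v_i)\in\ell_i(p)\setminus\{p\}$ for each $i$. The $v_i$ are distinct, because these $k$ sets are disjoint. One of them is $v$, because $\phi$ is good on $S\setminus\{v\}$. So $\phi$ is determined by the following data.
\begin{itemize}
\item The sequence $(v_1,\dots,v_k)$. There are $k$ positions for $v$, at most $\Delta$ choices of $y$ with $v\in D(y)$, and at most $\Delta^{k-1}$ choices for the other entries, giving at most $k\Delta^k$ sequences.
\item The point $p$ and the points $\phi(v_i)\in\ell_i(p)$. There are at most $q^2\cdot q^k$ choices.
\item A good map on $S\setminus\{v_1,\dots,v_k\}$. This set is $S\setminus\{v\}$ with $k-1$ elements removed, so $k-1$ applications of the induction hypothesis show that there are at most $(2/q^2)^{k-1}M$ choices.
\end{itemize}
By~\eqref{eq:condition}, the number of such maps is therefore at most
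\[
k\Delta^k\cdot q^{k+2}\cdot\left(\frac{2}{q^2}\right)^{k-1}M
=\frac{kq^4}{2}\left(\frac{2\Delta}{q}\right)^kM
\le\frac{q^2M}{4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Lemma~\ref{lem:count} gives $N(X)\ge(q^2/2)^{|X|}>0$, so there is a good map $\phi:X\to\F_q^2$. Let $u,y\in X$ and put $p=\phi(u)$. By (ii), some line $\ell=\ell_i(p)$ contains no point of $\phi(D(y))$ except possibly $p$. By (i), at most one element of $D(y)$ is mapped to $p$. Hence $u\in\phi^{-1}(\ell)$ and $|\phi^{-1}(\ell)\cap D(y)|\le1$. Thus Lemma~\ref{lem:sets} applies to the preimages of the $kq$ lines with slopes $s_1,\dots,s_k$, and $\dim(P)\le2kq$.
\end{proof}

\paragraph{AI statement.} The proof and the text of this note were produced by an AI model.

\end{document}
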